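\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\sq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\we}{{}^\frown}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{On intermediate models of iterated Sacks extensions,
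with application to automorphisms of the degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\N$ be the iterated Sacks extension of a countable transitive model
$\M$ along an arbitrary partial order $\I\in\M$. The trace of an
intermediate model of $\ZFC$ is the set of those $i\in\I$ whose generic
real it contains. We characterize the traces and prove that the trace of a
model determines its reals. This represents the $\M$-degrees of reals for
every $\I$.

Traces determine the models themselves if and only if $\I$ is a countable
well partial order. For every countable $\I$, the models with a given trace
form an interval with explicit ends.

As an application, we compute the automorphism group of the degrees and
decide when they form a lattice.
\end{abstract}

\subsection*{Introduction}

The extension by one Sacks real has no proper intermediate model of $\ZFC$
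other than the ground model \cite{sa}. Iterations of Sacks forcing are
therefore a natural tool for prescribing degrees of constructibility. They
were carried out along ordinals by Baumgartner and Laver \cite{bl}, along
reversed ordinals by Groszek \cite{g94}, and along arbitrary partial orders
by Kanovei \cite{k95,k99}.

Given a partial order $\I$ in a countable transitive model $\M$ of $\ZFC$,
Kanovei constructs an $\aleph_1$-preserving extension $\N=\M[\x]$,
$\x=\langle\ba_i:i\in\I\rangle$. Each $\ba_i$ is Sacks generic over
$\M[\langle\ba_j:j<i\rangle]$, and $\ba_i\in\M[\ba_j]$ iff $i\le j$. The
main theorem of \cite{k95} also says the following, for a real $c\in\N$ and
an initial segment $\xi\in\M$ of $\I$.
\begin{itemize}
\item[(A)] If $\xi$ is countable and $\ba_i\in\M[c]$ for all $i\in\xi$,
then $\x\res\xi\in\M[c]$.
\item[(B)] Either $c\in\M[\x\res\xi]$, or $\ba_i\in\M[c]$ for some
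$i\notin\xi$.
\end{itemize}
These statements identify $\M[c]$ when the set
$\I_c=\{i:\ba_i\in\M[c]\}$ is countable and belongs to $\M$. In general it
need not belong to $\M$. That $c\mapsto\I_c$ still embeds the degrees, a
question left open in \cite{k95}, is credited in \cite{no} to the journal
version \cite[Theorem 1(2)]{k99}; for products see also \cite{kl}. We
reprove this fact on the way and do not claim it as new.

Two problems remain. The first is to say which sets have the form $\I_c$.
This was known when all initial segments of $\I$ lie in $\M$, and
Notaro \cite{no} recently solved it for infinite antichains, that is, for
side-by-side products. The second is to understand the intermediate models
not generated by a real. We treat both for arbitrary $\I$.

An \emph{intermediate model} is a transitive model $\W$ of $\ZFC$ with
$\M\sq\W\sq\N$. Its \emph{trace} is $\I_\W=\{i:\ba_i\in\W\}$, and $\I_S$
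stands for $\I_{\M[S]}$. An initial segment $\xi\in\N$ of $\I$ is
\emph{saturated} if $\I_\xi\sq\xi$, that is, if the set $\xi$ itself
constructs no $\ba_i$ with $i\notin\xi$. (For antichains this is Notaro's
condition.) Let $\cS$ be the set of saturated initial segments which have a
countable cofinal subset in $\N$, ordered by inclusion. Finally put
\[
\N_i=\M[\langle\ba_j:j\not\ge i\rangle],\qquad
\N^\xi=\bigcap_{i\notin\xi}\N_i\qquad(\N^{\I}=\N).
\]

\begin{theorem}\label{main}
Let $\I\in\M$ be any nonempty partially ordered set. Let $\W$ range over
intermediate models and $c$ over reals of $\N$.
\begin{enumerate}
\item\label{m1} For every $i\in\I$, exactly one of $\ba_i\in\W$ and
$\W\sq\N_i$ holds.
\item\label{m2} The traces of intermediate models are exactly the saturated
initial segments. A saturated $\xi$ is the trace of $\M[\x\res\xi]$.
\item\label{m3} $c\in\W$ iff $\I_c\sq\I_\W$. Moreover,
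$\M[c]=\M[\x\res(\I_c\cap\zeta)]$ for all sufficiently large countable
$\zeta\sq\I$ in $\M$.
\item\label{m4} The map $c\mapsto\I_c$ induces an isomorphism of the
$\M$-degrees of reals onto $\cS$.
\item\label{m5} If $\I$ is countable in $\M$ and $\xi$ is saturated, then
$\N^\xi$ is a model of $\ZFC$, and
\[
\I_\W=\xi\quad\text{iff}\quad\M[\x\res\xi]\sq\W\sq\N^\xi .
\]
\end{enumerate}
\end{theorem}

One would like to go further and have $\W=\M[\x\res\I_\W]$ for every $\W$.
This is false in general. The next theorem gives the exact range in which
(A) and (B) extend from reals to arbitrary sets.

\begin{theorem}\label{sharp}
Let $\xi\in\M$ be an initial segment of $\I$. The conditions on $\xi$ and
$\I$ below are evaluated in $\M$.
\begin{enumerate}
\item\label{s1} $\x\res\xi$ belongs to every $\W$ with $\xi\sq\I_\W$ iff
$\xi$ is countable.
\item\label{s2} Every $\W$ with $\I_\W\sq\xi$ is included in
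$\M[\x\res\xi]$ iff for every countable $E\sq\I\sm\xi$ there is a finite
$t\sq\I\sm\xi$ such that each element of $E$ is $\ge$ some element of $t$.
\item\label{s3} The following are equivalent:
\begin{itemize}
\item[\rm(a)] distinct intermediate models have distinct traces;
\item[\rm(b)] every intermediate model is generated over $\M$ by a real;
\item[\rm(c)] $\I$ is a countable well partial order, that is, it is
countable and has no infinite antichain and no infinite decreasing sequence.
\end{itemize}
\end{enumerate}
\end{theorem}

For example, if $\I=\omega^*$ then some intermediate model $\W\ne\M$ has no
new reals, while for $\I=\omega_1^*$ there is no such model. We do not
classify the models inside an interval of Theorem~\ref{main}(\ref{m5}), nor
do we decide for $\xi\notin\M$ when the interval is a single point.

Sections \ref{cond} and \ref{fus} present the forcing in the form adopted
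in \cite{k99}. This material is Kanovei's, and we include short proofs in
the form we need. Section~\ref{red} carries his analysis of continuous
functions \cite[Section 6]{k95} over to names for arbitrary sets.
Section~\ref{can} contains the main fusion, in which the role of each
coordinate is decided before that coordinate is first split. Notaro
\cite[Section 3]{no} uses this order of decisions for reals in products.
The fusion also yields a canonical form for Borel functions on iterated
perfect sets (Theorem~\ref{canon}). Theorems \ref{main} and \ref{sharp} are
proved in Sections \ref{pf1} and \ref{pf2}.

\subsubsection*{An application: automorphisms of the degrees}

Notaro \cite{no} proved that for an infinite antichain the degrees are
rigid and do not form a lattice. On the other hand, the application to the
Glimm--Effros property in \cite{k95} uses the shifts of
$\omega_1\times\mathbb Z$, which move degrees. Both facts are instances of
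one theorem.

Call a set $J\sq\I$ in $\M$ \emph{thin} if, in $\M$, it includes neither an
infinite antichain nor a chain of type $\mathbb Q$. Put
$J(i,j)=\{k:k\not\ge i,\ k\not\le j\}$ if $i\not\le j$, and
$J(i,j)=\emptyset$ if $i\le j$.

\begin{theorem}\label{aut}
The following holds in $\N$.
\begin{enumerate}
\item\label{a1} The automorphisms of $\cS$ are exactly the maps
$\xi\mapsto\pi''\xi$, where $\pi$ is an automorphism of $\I$ such that
$J(i,\pi(i))$ and $J(\pi(i),i)$ are thin for all $i$. This condition on
$\pi$ holds iff $\pi''\xi=\xi$ for every initial segment $\xi\notin\M$.
\item\label{a2} $\cS$ is a lattice iff the common lower bounds of any two
elements of $\I$ have a countable cofinal subset and, for each $i$, the set
of elements incomparable with $i$ is thin.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}

1. The degrees are rigid whenever $\I$ is a dense linear order. For an
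infinite antichain we recover the two results of Notaro.

2. If $\I$ is thin, as $\omega_1\times\mathbb Z$ is, then the automorphism
group of the degrees is the full automorphism group of $\I$ in $\N$.

\medskip
Theorem~\ref{aut} is proved in Section~\ref{pf3}.

\subsection{Notation and conditions}\label{cond}

All definitions and constructions of conditions take place in $\M$.

{\it The order.} A \emph{segment} is an initial segment of $\I$. For
$t\sq\I$, let $\dn t$ and $\up t$ be the downward and upward closures of
$t$. We write $\dn i$ for $\dn\{i\}$, and $[\not\ge i]$ for
$\I\sm\up\{i\}$.

{\it Bits.} Reals are points of $\cD=2^\omega$. A \emph{bit} is a pair
$b=(i,k)\in\I\times\omega$, and $i$ is its \emph{coordinate}. We regard
points of $\cD^\I$ also as functions from bits to $2$. The \emph{flip}
$\varphi_b:\cD^\I\to\cD^\I$ changes the value at $b$ and nothing else.
A \emph{frame} is a finite set $F$ of bits. For $\sigma,\sigma'\in2^F$ put
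$[\sigma]=\{p\in\cD^\I:p\res F=\sigma\}$ and
\[
\eta(\sigma,\sigma')=\{i:\sigma,\sigma'\text{ agree at all bits of $F$
with coordinate}\le i\}.
\]
This is a segment.

{\it Projections.} For $X\sq\cD^\I$ and a segment $\eta$, put
$X\res\eta=\{x\res\eta:x\in X\}$ and
$X^\eta=\{y\in\cD^\I:y\res\eta\in X\res\eta\}$.

\begin{definition}
An \emph{embedding} is a continuous map $H:\cD^\I\to\cD^\I$ such that
\begin{itemize}
\item[E-1.] for all segments $\eta$ and all $p,q$, we have
$p\res\eta=q\res\eta$ iff $H(p)\res\eta=H(q)\res\eta$;
\item[E-2.] for some countable $\zeta\sq\I$, called a \emph{support}, $H$
is the product of a map $\cD^\zeta\to\cD^\zeta$ and the identity of
$\cD^{\I\sm\zeta}$.
\end{itemize}
A \emph{condition} is the range of an embedding, and a support of the
embedding is also called a support of the condition. The forcing $\dP$ is
the set of conditions ordered by inclusion.
\end{definition}

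Thus conditions are the cylinders over the iterated perfect sets of
\cite{k99}. Letters $X,Y,Z,V$ denote conditions. The following facts are
immediate.

Embeddings are closed under composition, and $H^{-1}K$ is an embedding
whenever $\ran K\sq\ran H$. So $Y\mapsto H''Y$ maps $\dP$ isomorphically
onto the conditions below $\ran H$, and respects inclusions between
projections to segments.

For a segment $\eta$, the map
$H^\eta(p)=H(p)\res\eta\cup p\res(\I\sm\eta)$ is an embedding with range
$(\ran H)^\eta$.

A product of continuous injections $\cD\to\cD$, all but countably many of
which are the identity, is an embedding. Hence flips are embeddings, and
the sets $[\sigma]$ and $H[\sigma]=H''[\sigma]$ are conditions. In
particular, every nonempty relatively open subset of a condition includes a
condition. The projections of $H[\sigma]$ and $H[\sigma']$ to a segment
$\theta$ are equal if $\theta\sq\eta(\sigma,\sigma')$, and disjoint
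otherwise.

\begin{lemma}\label{amal}
If $\eta$ is a segment and $Y\res\eta\sq X\res\eta$, then $X\cap Y^\eta$ is
a condition, and its projection to $\eta$ is $Y\res\eta$.
\end{lemma}

\begin{proof}
Let $X=\ran H$. Since $Y^\eta\sq\ran H^\eta$, the set
$\{p:H(p)\res\eta\in Y\res\eta\}$, which is the preimage of $Y^\eta$ under
$H^\eta$, is a condition. Its image under $H$ is $X\cap Y^\eta$.
\end{proof}

\subsection{Fusion technique}\label{fus}

Write $H'\le_FH$ if $H'[\sigma]\sq H[\sigma]$ for all $\sigma\in2^F$.

\begin{lemma}\label{refine}
Let $\sigma,\sigma'\in2^F$ and $\eta=\eta(\sigma,\sigma')$. Suppose that
$Y\sq H[\sigma]$, $Y'\sq H[\sigma']$ and $Y\res\eta=Y'\res\eta$. Then there
is $H'\le_FH$ with $H'[\sigma]\sq Y$ and $H'[\sigma']\sq Y'$. The case
$\sigma=\sigma'$, $Y=Y'$ is allowed.
\end{lemma}

\begin{proof}
Let $L:[\sigma]\to H^{-1}Y$ be the inverse of a coordinatewise embedding
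with range $[\sigma]$, followed by an embedding with range $H^{-1}Y$. Let
$p^\sigma$ be the point $p$ with its values on $F$ overwritten by $\sigma$.
For $\rho\in2^F$ and $p\in[\rho]$ put
\begin{equation}\label{K}
K(p)(i)=\begin{cases}
L(p^\sigma)(i)&\text{if }i\in\eta(\sigma,\rho),\\
p(i)&\text{otherwise.}
\end{cases}
\end{equation}
Then $K$ is continuous, satisfies E-2, and maps each $[\rho]$ into itself.

We check E-1. Let $\theta$ be a segment, $p\in[\rho]$, $q\in[\rho']$, and
assume one of the equalities $p\res\theta=q\res\theta$,
$K(p)\res\theta=K(q)\res\theta$. Then $\rho$ and $\rho'$ agree at the bits
with coordinates in $\theta$. So $\theta\cap\eta(\sigma,\rho)$ and
$\theta\cap\eta(\sigma,\rho')$ are the same segment $\theta'$. On
$\theta\sm\theta'$, the map $K$ changes neither $p$ nor $q$. On $\theta'$,
the points $p,q,K(p),K(q)$ coincide with
$p^\sigma,q^\sigma,L(p^\sigma),L(q^\sigma)$. The other equality follows.

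By (\ref{K}), $K$ maps $[\rho]$ onto
$[\rho]\cap(H^{-1}Y)^{\eta(\sigma,\rho)}$. Hence $H_1=HK$ satisfies
$H_1\le_FH$, $H_1[\sigma]=Y$, and
$H_1[\sigma']=H[\sigma']\cap Y^\eta\supseteq Y'$. Now repeat the
construction for $H_1$, $\sigma'$, $Y'$.
\end{proof}

\begin{lemma}\label{fusion}
Let $H_n$ be embeddings with a common support $\zeta$, and let $F_n$ be
increasing frames with union $\zeta\times\omega$. Suppose that
$H_{n+1}\le_{F_n}H_n$ and that, for each $\sigma\in2^{F_n}$, all points of
$H_{n+1}[\sigma]$ agree on $F_n$. Then there is an embedding $H$ with
support $\zeta$ such that $H\le_{F_n}H_{n+1}$ for all $n$.
\end{lemma}

\begin{proof}
The compact sets $H_{n+1}[p\res F_n]$ decrease, and all points of their
intersection agree on $\zeta$. Let $H(p)$ be the point of the intersection
that equals $p$ outside $\zeta$. Then $H(p)\res F_n$ depends only on
$p\res F_n$ and equals $H_{n+1}(p)\res F_n$. So $H$ is continuous and is
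the pointwise limit of the $H_n$. Therefore $p\res\eta=q\res\eta$ implies
$H(p)\res\eta=H(q)\res\eta$.

If $p,q$ differ at a coordinate in $\eta\sm\zeta$, so do their images. If
they differ at a coordinate in $\eta\cap\zeta$, then for large $n$ the sets
$H_{n+1}[p\res F_n]$ and $H_{n+1}[q\res F_n]$ have disjoint projections to
$\eta$.
\end{proof}

A \emph{fusion below $X$} is the following procedure. Start with
$\ran H_0=X$. At step $n$, obtain $H_{n+1}$ from $H_n$ by finitely many
applications of Lemma~\ref{refine} with the frame $F_n$, the last of which
make the bits of $F_n$ constant on each piece. The frames increase
strictly. They are chosen by bookkeeping so as to exhaust
$\zeta\times\omega$, where $\zeta$ is the union of all supports used and
any countable set given in advance. If $\I$ is countable, we take
$\zeta=\I$ and may prescribe the frames. The \emph{limit} of the fusion is
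the embedding $H$ of Lemma~\ref{fusion}.

In particular, given open dense sets $\Delta_n\sq\dP$, we can arrange that
$H[\sigma]\in\Delta_n$ for all $\sigma\in2^{F_n}$.

\begin{corollary}\label{borel}
If $\I$ is countable, then every Borel map $f:X\to\cD$ is continuous on
some condition $Y\sq X$.
\end{corollary}

\begin{proof}
Call a set $C\sq\cD^\I$ good if the conditions included in $C$ or disjoint
from $C$ are dense. Open sets and complements of good sets are good. If
$C_n$ is good for each $n$, then by fusion every condition includes one on
which all $C_n$ are relatively clopen. There $\bigcup_nC_n$ is relatively
open. So this union is good, and hence all Borel sets are good. Apply
fusion once more to the sets $\{x:f(x)(n)=1\}$.
\end{proof}

\subsubsection*{The model}

Let $G\sq\dP$ be generic over $\M$ and put $\N=\M[G]$. We write $X^\#$ for
the closed set in $\N$ with the same code as $X$. Continuous maps coded in
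$\M$ keep their names. Every bit is decided, so $\bigcap_{X\in G}X^\#$ has
a single point $\x=\langle\ba_i:i\in\I\rangle$. The conditions included in
or disjoint from a given $X$ are dense. Therefore
$G=\{X:\x\in X^\#\}$ and $\N=\M[\x]$. If $\ran H\in G$, then $\x=H(p)$ for
a unique $p\in\N$, and $H[\sigma]\in G$ iff $\sigma\subset p$.

Fusion with the sets of conditions deciding the $n$th value of a name gives
the next corollary.

\begin{corollary}\label{cover}
Every subset of $\M$ that belongs to $\N$ and is countable there is covered
by a set countable in $\M$. Every real of $\N$ equals $f(\x\res\zeta)$ for
some countable $\zeta\in\M$ and some continuous $f:\cD^\zeta\to\cD$ in
$\M$.\qed
\end{corollary}

We use two standard facts \cite[Chapter 15]{je}. Every intermediate model
has the form $\M[S]$, where $S\in\N$ is a subset of some $B\in\M$. If
$\tau$ is a name for $S$, then $\M[S]$ is the extension given by the
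complete subalgebra generated by the Boolean values of the statements
$\alpha\in\tau$. An indexed set $\x\res\xi$ includes its domain, and is
treated as a subset of $\I\times\omega\times2$.

\subsection{Reducibility of names}\label{red}

Fix a name $\tau$ for a subset of $B\in\M$, and let $S=\tau[G]$.

\begin{definition}
Two conditions \emph{disagree} if, for some $\alpha\in B$, one of them
forces $\alpha\in\tau$ and the other forces $\alpha\notin\tau$. The name
$\tau$ is \emph{reducible} to a segment $\eta$ on $X$ if no conditions
$Y,Z\sq X$ with $Y\res\eta=Z\res\eta$ disagree.
\end{definition}

Reducibility passes to smaller conditions and to larger segments. Suppose
that $\tau$ is reducible to $\eta$ on $X$, that $Y,Z\sq X$, and that
$Z\res\eta\sq Y\res\eta$. Then $Z$ forces every statement $\alpha\in\tau$
or $\alpha\notin\tau$ that $Y$ forces. Otherwise some $Z'\sq Z$ would
disagree with $Y\cap(Z')^\eta$.

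\begin{lemma}\label{basic}
Let $\eta,\theta\in\M$ be segments.
\begin{enumerate}
\item\label{b1} $S\in\M[\x\res\eta]$ iff $\tau$ is reducible to $\eta$ on
some $X\in G$.
\item\label{b2} If $\tau$ is reducible on $X$ to both $\eta$ and $\theta$,
then it is reducible on $X$ to $\eta\cap\theta$.
\item\label{b3} $\ba_i\notin\N_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{b1}) By Lemma~\ref{amal}, $X\mapsto X^\eta$ is a projection of $\dP$
onto $\dP_\eta=\{X^\eta:X\in\dP\}$. The generic set $G\cap\dP_\eta$
generates $\M[\x\res\eta]$. If $S$ lies in this model, some $X\in G$ forces
that $\tau$ equals a $\dP_\eta$-name. Then the decisions of a condition
$Y\sq X$ about $\tau$ depend only on $Y^\eta$.

Conversely, if $\tau$ is reducible to $\eta$ on $X\in G$, then
\[
S=\{\alpha:\text{some }Y\sq X\text{ with }Y^\eta\in G\text{ forces }
\alpha\in\tau\}.
\]
Indeed, for such a $Y$, any $Z\in G$ below $X$ and $Y^\eta$ also forces
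$\alpha\in\tau$.

(\ref{b2}) Let $X=\ran H$, and let $Y,Z\sq X$ have the same projection to
$\eta\cap\theta$. Put $V=X\cap Y^\eta$. Given $H(q)\in Z$, choose
$H(p)\in Y$ agreeing with it on $\eta\cap\theta$. The point
$H(p\res\eta\cup q\res(\I\sm\eta))$ lies in $V$ and agrees with $H(q)$ on
$\theta$. Thus $Z\res\theta\sq V\res\theta$, while $V\res\eta=Y\res\eta$.
So the decisions of $Y$ pass to $V$, and then to $Z$.

(\ref{b3}) Let $H$ be any embedding, and let $p,q$ differ exactly at the
coordinate $i$. By E-1, $H(p)(i)\ne H(q)(i)$. For a large frame $F$, the
conditions $H[p\res F]$ and $H[q\res F]$ disagree about $\ba_i$ and have
the same projection to $[\not\ge i]$. Apply (\ref{b1}).
\end{proof}

\begin{lemma}\label{pair}
Suppose that $\tau$ is reducible to the segment $\theta$ on no condition
below $X$. Let $Y_0,Y_1\sq X$ have the same projection to a segment
$\eta\sq\theta$. Then there are disagreeing conditions $Z_0\sq Y_0$ and
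$Z_1\sq Y_1$ with $Z_0\res\eta=Z_1\res\eta$.
\end{lemma}

\begin{proof}
Take $V,V'\sq Y_0$ with $V\res\theta=V'\res\theta$ which disagree about
some $\alpha$. Let $Z_1\sq Y_1\cap V^\eta$ decide whether $\alpha\in\tau$.
One of $V,V'$ disagrees with $Z_1$. Let $Z_0$ be its intersection with
$Z_1^\eta$.
\end{proof}

\begin{lemma}\label{decode}
Let $H$ be the limit of a fusion with frames $F_n$ and support
$\zeta\ni i$. Suppose that $\M$ contains a family of finite partial
functions $d_\sigma:B\to2$, $\sigma\in\bigcup_n2^{F_n}$, such that
$d_\sigma$ and $d_{\sigma'}$ are incompatible whenever
$\sigma,\sigma'\in2^{F_n}$ and $i\notin\eta(\sigma,\sigma')$. Put
$A=\bigcup_\sigma\dom d_\sigma$. If $\x=H(p)$ and the characteristic
function of a set $R\sq B$ in $\N$ extends every $d_{p\res F_n}$, then
$\ba_i\in\M[R\cap A]$.
\end{lemma}

\begin{proof}
For each $n$, some $\sigma\in2^{F_n}$ has $d_\sigma$ consistent with $R$.
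Every such $\sigma$ agrees with $p$ at the bits of $F_n$ with coordinates
$\le i$. Hence $p\res(\zeta\cap\dn i)\in\M[R\cap A]$. This restriction
determines $H(p)(i)=\ba_i$.
\end{proof}

Say that $X$ \emph{captures} $i$ if $X\sq\ran H$ for the limit $H$ of a
fusion, with $i$ in its support, such that $H[\sigma]$ and $H[\sigma']$
disagree whenever $\sigma,\sigma'\in2^{F_n}$ and
$i\notin\eta(\sigma,\sigma')$. Let $\Delta(i)$ be the set of all $X$ such
that $X$ captures $i$ or $\tau$ is reducible to $[\not\ge i]$ on $X$.

\begin{lemma}\label{dich}
The set $\Delta(i)$ is open dense, and no condition satisfies both of its
clauses. Exactly one of $S\in\N_i$ and $\ba_i\in\M[S]$ holds. In the second
case, $\ba_i\in\M[S\cap A]$ for some countable $A\in\M$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is reducible to $[\not\ge i]$ on no condition below
$X$. If $i\notin\eta(\sigma,\sigma')$ then
$\eta(\sigma,\sigma')\sq[\not\ge i]$. So in a fusion below $X$ we can treat
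all such pairs in turn by Lemmas \ref{pair} and \ref{refine}. The range of
the limit captures $i$. Thus $\Delta(i)$ is dense, and it is clearly open.

If a condition in $G$ captures $i$, let $d_\sigma$ record the finitely many
decisions of $H[\sigma]$ that witness its disagreements. Lemma~\ref{decode}
gives $\ba_i\in\M[S\cap A]$. If $\tau$ is reducible to $[\not\ge i]$ on a
condition in $G$, then $S\in\N_i$. The two conclusions exclude each other
by Lemma~\ref{basic}(\ref{b3}). Since every condition belongs to some
generic set, so do the two clauses.
\end{proof}

Thus $\I_S=\{i:S\notin\N_i\}$. As $i\le j$ implies $\N_i\sq\N_j$, the trace
$\I_S$ is a segment. Also, the trace of a pair of sets is the union of
their traces, and $\I_{\x\res\eta}=\eta$ for segments $\eta\in\M$.

\subsection{Canonization in the countable case}\label{can}

In this section $\I$ is countable. Write $\I=\{i_n:n\in\omega\}$, with
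repetitions allowed, and put $F_n=\{i_m:m<n\}\times n$. The point of this
choice is that $F_m$ has no bit with coordinate $j$ when $m$ is the first
index of $j$.

Given $\tau$ and $X$, let $H$ be the limit of a fusion below $X$ such that
$H[\sigma]\in\Delta(i_n)$ for all $\sigma\in2^{F_n}$. For $p\in\cD^\I$,
define $s(p)\sq\I$ by
\[
i_n\in s(p)\quad\text{iff}\quad H[p\res F_n]\text{ captures }i_n .
\]
The conditions $H[p\res F_n]$ decrease, and the two clauses of $\Delta(i)$
are hereditary and exclusive. So the definition is unambiguous, and
$i\notin s(p)$ iff $\tau$ is reducible to $[\not\ge i]$ on $H[p\res F_n]$
for all large $n$. Consequently $s(p)$ is a segment. Whether $i_n\in s(p)$
depends only on $p\res F_n$, so $s:\cD^\I\to2^\I$ is continuous.

\begin{lemma}\label{flip}
Let $b$ be a bit with coordinate $j\notin s(p)$, and let $m$ be least with
$i_m=j$. Then for every condition $Y\sq[p\res F_m]$, the conditions $H''Y$
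and $H''(\varphi_b{}''Y)$ make the same decisions about membership in
$\tau$. Moreover, $s(\varphi_b(p))=s(p)$.
\end{lemma}

\begin{proof}
Since $b\notin F_m$, both conditions lie below $H[p\res F_m]$, where $\tau$
is reducible to $[\not\ge j]$. They have the same projection to this
segment. This proves the first claim.

Put $q=\varphi_b(p)$. If $n\le m$, then $p\res F_n=q\res F_n$. If $n>m$,
then $\varphi_b$ matches the conditions below $[p\res F_n]$ with those
below $[q\res F_n]$. It preserves equality of projections and, by the first
claim, the decisions of their $H$-images. So $\tau$ is reducible to
$[\not\ge i_n]$ on $H[p\res F_n]$ iff the same holds on $H[q\res F_n]$.
\end{proof}

\begin{theorem}\label{canon}
Let $\I$ be countable, $X\in\dP$, and let $f:X\to\cD$ be Borel. There are a
condition $Y\sq X$ and a continuous map $s$ from $Y$ to segments such that,
for all $x,y\in Y$,
\[
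f(x)=f(y)\quad\text{iff}\quad x\res s(x)=y\res s(x),
\]
and in this case $s(x)=s(y)$.
\end{theorem}

Already for products, $s$ cannot in general be taken constant
\cite[Section 2]{kl}. The theorem shows that a varying set of coordinates
is the only new phenomenon.

\begin{proof}
By Corollary~\ref{borel} we may assume that $f$ is continuous, and we
extend it continuously to $\cD^\I$. Let $\tau$ name $\{n:f(\x)(n)=1\}$. A
condition decides a digit of $f(\x)$ iff that digit of $f$ is constant on
it. Take $H$ and $s$ as above and put $g=f\circ H$.

Suppose that $q\res s(p)=p\res s(p)$. Then $q$ is a limit of points
obtained from $p$ by finitely many flips with coordinates outside $s(p)$.
By Lemma~\ref{flip}, applied to small neighbourhoods, each successive flip
preserves both $s$ and $g$. By continuity, $s(q)=s(p)$ and $g(q)=g(p)$.

Conversely, suppose that $g(p)=g(q)$. Let $p'$ equal $p$ on $s(p)$ and be
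zero elsewhere, and define $q'$ from $q$ in the same way. We have just seen
that $s(p')=s(p)$, $s(q')=s(q)$, and $g(p')=g(q')$. We prove
$p'(i_n)=q'(i_n)$ by induction on $n$.

The inductive hypothesis gives $p'\res F_n=q'\res F_n$. So $i_n$ belongs to
both of $s(p')$, $s(q')$ or to neither. In the latter case both values are
zero. In the former, $H(p')$ and $H(q')$ lie in one condition which
captures $i_n$. If they differed on $\dn i_n$, they would lie in
disagreeing conditions, contrary to $g(p')=g(q')$. So they agree on
$\dn i_n$, and by E-1 so do $p'$ and $q'$.

Thus $p'=q'$, whence $s(p)=s(q)$ and $p\res s(p)=q\res s(p)$. Put
$Y=\ran H$ and transfer $s$ to $Y$ by $H$, using E-1.
\end{proof}

For names of arbitrary sets we cannot pass to the limit of infinitely many
flips. The following lemma takes the place of that step. We return to an
arbitrary $\tau$, with $H$ and $s$ as at the start of the section.

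\begin{lemma}\label{tail}
Let $t\sq\{i_0,\dots,i_n\}$ be disjoint from $s(p)$. Put $\eta=\I\sm\up t$
and $\sigma=p\res F_n$. Then $\tau$ is reducible to $\eta$ on
$H''([\sigma]^\eta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(\ref{b2}), $\tau$ is reducible to $\eta$ on
$H[\sigma]$. Suppose that $Y,Z\sq[\sigma]^\eta$ have the same projection to
$\eta$, and that their $H$-images disagree. Shrinking them by
Lemma~\ref{amal}, we may assume that $Y\sq[\rho]$ and $Z\sq[\rho']$ for
some $\rho,\rho'\in2^{F_n}$. These differ from $\sigma$ only at bits with
coordinates in $\up t$.

The set $\up t$ is disjoint from $s(q)$ for all $q\in[\sigma]$. By
Lemma~\ref{flip}, this remains true after flips with coordinates in
$\up t$. Every coordinate of $F_n$ has its first index below $n$. Hence
Lemma~\ref{flip} applies to each of the flips that carry $Y$ and $Z$ into
$[\sigma]$. These flips change neither the projections to $\eta$ nor the
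decisions of the $H$-images. This contradicts reducibility on $H[\sigma]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf1}

Now $\I$ is arbitrary again. Item \ref{m1} is contained in
Lemma~\ref{dich}.

\begin{lemma}\label{real}
Let $c\in\N$ be a real. Every countable subset of $\I$ in $\M$ is included
in a countable $\zeta\in\M$ such that $\M[c]=\M[\x\res(\I_c\cap\zeta)]$ and
$\I_c=\dn(\I_c\cap\zeta)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cover}, $c=f(\x\res\zeta_0)$ for a continuous $f\in\M$.
Any condition $X$ has a support $\zeta$ which includes $\zeta_0$ and the
given set. Apply Theorem~\ref{canon} in $\M$ to the order $\zeta$, the set
$X\res\zeta$, and $f$ regarded as a function on $\cD^\zeta$. By genericity
we obtain $\zeta$, a set $Y\sq\cD^\zeta$ with $\x\res\zeta\in Y^\#$, and a
map $s$ as in that theorem. Its conclusion is ${\bf\Pi}^1_1$, so it holds
for $Y^\#$ in $\N$. Put $w=s(\x\res\zeta)$.

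By ${\bf\Sigma}^1_1$ absoluteness, $\M[c]$ contains some $y\in Y^\#$ with
$f(y)=c$. Then $s(y)=w$ and $y\res w=\x\res w$. So $\x\res w\in\M[c]$.

Similarly, if $w\sq u\sq\zeta$ and $u\in\N$, then $\M[\x\res u]$ contains
some $y\in Y^\#$ extending $\x\res u$. Hence it contains $f(y)=c$. Taking
$u=w$ gives $\M[c]=\M[\x\res w]$, and so $\dn w\sq\I_c$. If $i\notin\dn w$,
take $u=\zeta\cap[\not\ge i]$. We get $c\in\N_i$, so $i\notin\I_c$. Thus
$\I_c=\dn w$. Since $w$ is an initial segment of $\zeta$, we have
$w=\I_c\cap\zeta$.
\end{proof}

It follows that $\x\res(\I_c\cap\zeta)\in\M[c]$ for \emph{every} countable
$\zeta\in\M$, and that this set generates $\M[c]$ for all large $\zeta$. In
particular, $\I_c=\I_d$ implies $\M[c]=\M[d]$ for reals $c,d$.

\begin{lemma}\label{local}
For every intermediate model $\W$ and every countable $\zeta\sq\I$ in $\M$,
there is a real $d\in\W$ with $\I_d\cap\zeta=\I_\W\cap\zeta$. Consequently
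$\x\res(\I_\W\cap\zeta)\in\W$.
\end{lemma}

\begin{proof}
Let $\W=\M[S]$. For each $i\in\I_\W\cap\zeta$, Lemma~\ref{dich} gives a
countable $A_i\in\M$ with $\ba_i\in\M[S\cap A_i]$. By
Corollary~\ref{cover}, one countable $A\in\M$ includes all the $A_i$. Let
$d$ code $S\cap A$.
\end{proof}

\noindent{\bf Proof of item \ref{m3}.}
Only the implication from $\I_c\sq\I_\W$ to $c\in\W$ remains. Choose
$\zeta$ with $\I_c=\dn(\I_c\cap\zeta)$, and take $d\in\W$ as in
Lemma~\ref{local}. Then $\I_c\sq\I_d$, so the pair $(c,d)$ has the same
trace as $d$. Hence $\M[c,d]=\M[d]\sq\W$.\qed

\medskip\noindent{\bf Proof of item \ref{m2}.}
Let $\xi=\I_\W$, and suppose that $\ba_i\in\M[\xi]$. By Lemma~\ref{dich},
$\ba_i\in\M[\xi\cap\zeta]$ for some countable $\zeta\in\M$. By
Lemma~\ref{local}, $\xi\cap\zeta\in\W$. So $i\in\xi$, and $\xi$ is
saturated.

Conversely, let $\xi$ be saturated and $i\notin\xi$. Then $\xi\in\N_i$ by
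Lemma~\ref{dich}, and $\xi\sq[\not\ge i]$. Hence $\x\res\xi\in\N_i$. So the
trace of $\M[\x\res\xi]$ is exactly $\xi$.\qed

\medskip\noindent{\bf Proof of item \ref{m4}.}
By items \ref{m2} and \ref{m3} and Lemma~\ref{real}, the map is an order
embedding into $\cS$. Let $\xi\in\cS$. By Corollary~\ref{cover},
$\xi=\dn(\xi\cap\zeta)$ for some countable $\zeta\in\M$. A real $c$ coding
$\x\res(\xi\cap\zeta)$ satisfies
$\xi\sq\I_c\sq\I_{\x\res\xi}=\xi$.\qed

\subsubsection*{The largest model with a given trace}

For any $\I$ and any saturated $\xi$, define
\[
T_\xi=\{X\in\dP:\ X^{\I\sm\up t}\in G\text{ for some finite }
t\sq\I\sm\xi\}.
\]
For an antichain and $\xi=\emptyset$, this is the familiar generic filter
of the product reduced modulo finite sets; compare the intermediate
extensions attached to equivalence relations in \cite{ksz}.

If $i\notin\xi$, then $\xi\in\N_i$, and requiring $i\in t$ does not change
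$T_\xi$. Therefore $T_\xi\in\N_i$. Thus $\M[T_\xi]\sq\N^\xi$.

\medskip\noindent{\bf Proof of item \ref{m5}.}
The displayed equivalence follows from item \ref{m1} and from
Lemma~\ref{local} with $\zeta=\I$. We prove that $\N^\xi=\M[T_\xi]$.

First let $S=\tau[G]\in\N^\xi$ be a set of ordinals, so that $\I_S\sq\xi$.
By genericity there are $H$ and $s$ as in Section~\ref{can} with
$\x=H(p)$ for some $p$. Every $H[p\res F_n]$ belongs to $G$, so
$s(p)=\I_S$. We assert that
\[
S=\{\alpha:\text{some }Y\in T_\xi\text{ with }Y\sq\ran H\text{ forces }
\alpha\in\tau\}.
\]
The inclusion $\sq$ holds because $G\sq T_\xi$. Conversely, let $Y$ be as
on the right, with $Y^\eta\in G$, where $\eta=\I\sm\up t$ and
$t\sq\I\sm\xi$ is finite. Choose $n$ with $t\sq\{i_0,\dots,i_n\}$ and put
$\sigma=p\res F_n$. Suppose that $\alpha\notin S$. Then some $Z\in G$ below
$H[\sigma]$ and $Y^\eta$ forces $\alpha\notin\tau$. The conditions $Z$ and
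$Y\cap Z^\eta$ disagree, have the same projection to $\eta$, and lie below
$H''([\sigma]^\eta)$. This contradicts Lemma~\ref{tail}, applied in $\M$ to
any point of $[\sigma]$. Hence $S\in\M[T_\xi]$.

Now argue by $\in$-induction. Let $y\in\N^\xi$ and $y\sq\M[T_\xi]$. Then
$y$ is included in a rank initial segment of $\M[T_\xi]$. Let
$h\in\M[T_\xi]$ be a bijection of that set onto an ordinal. The set of
ordinals $h''y$ belongs to $\N^\xi$, hence to $\M[T_\xi]$. So
$y\in\M[T_\xi]$.\qed

\subsection{Proof of Theorem \ref{sharp}}\label{pf2}

\noindent{\bf Proof of item \ref{s1}.}
For countable $\xi$ use Lemma~\ref{local}. Let $\xi$ be uncountable, and
let $\tau$ be the canonical name for
\[
S=\{(i,k):i\in\xi,\ k\ge1,\ \ba_i(k)=1\}.
\]
Then $\I_S=\xi$. Suppose that $\x\res\xi\in\M[S]$. Then some $X$ forces
that $\x\res\xi$ equals a name $\nu$ over the complete subalgebra generated
by the values of the statements $\alpha\in\tau$. Take $i\in\xi$ outside a
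support of $X$. The flip $\varphi_{(i,0)}$ induces an automorphism of $\dP$
which fixes $X$ and all these values, and hence fixes $\nu$. But it
interchanges the values of $\ba_i(0)=0$ and $\ba_i(0)=1$, a
contradiction.\qed

\medskip
The sufficiency in item \ref{s2} rests on the next lemma. Its idea is to
carry out a fusion with an extra coordinate, and to place that coordinate
in $\I$ only afterwards.

\begin{lemma}\label{virtual}
Let $\Phi\in\M$ be a nonempty final segment of $\I$ in which every
countable subset has a lower bound, and put $\theta=\I\sm\Phi$. If
$S=\tau[G]\notin\M[\x\res\theta]$, then $\I_S\cap\Phi\ne\emptyset$.
\end{lemma}

\begin{proof}
If $\Phi$ has a least element, use Lemma~\ref{dich}. Otherwise every
countable subset of $\Phi$ has a strict lower bound in $\Phi$. Let $X$ be
any condition forcing $\tau\notin\M[\x\res\theta]$. Then $\tau$ is
reducible to $\theta$ on no condition below $X$. We find a condition below
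$X$ which forces the conclusion.

Let $\I^*=\I\cup\{*\}$, where $*$ is below all elements of $\Phi$ and
incomparable with those of $\theta$. Write points of $\cD^{\I^*}$ as pairs
$(p,z)$. We perform a fusion for $\I^*$ below $X\times\cD$, with frames
$F_n\cup(\{*\}\times n)$, where $F_n\sq\I\times\omega$. Throughout step
$n$, the current embedding will have the form
\[
(p,z)\longmapsto(K_{z\res n}(p),z),
\]
where the $K_u$, $u\in2^n$, are embeddings for $\I$. Its pieces are then
the sets $K_u[\sigma]\times[u]$, $\sigma\in2^{F_n}$.

We apply Lemma~\ref{refine} only to conditions $Y\times[u]$ with $Y\in\dP$,
and choose $L$ in its proof to be the identity at $*$ and independent of
$z$ elsewhere. This preserves the required form. Indeed, let $K$ be given
by (\ref{K}) for $\I$. The corresponding map for $\I^*$ sends $(p,z)$ to
$(K(p),z)$ if $z\supset u$, and to $(K^\theta(p),z)$ otherwise.

At step $n$, consider in turn all $\sigma,\sigma'\in2^{F_n}$ and all
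$u\ne u'$ in $2^n$. The segment attached to this pair of pieces is
$\eta=\eta(\sigma,\sigma')\cap\theta$. So $K_u[\sigma]$ and
$K_{u'}[\sigma']$ have the same projection to $\eta$. By Lemmas \ref{pair}
and \ref{refine}, we can make them disagree.

Let $\zeta\cup\{*\}$ be the support of the limit. Choose $j\in\Phi$
strictly below all elements of $\zeta\cap\Phi$, and rename $*$ as $j$.
Every initial segment of $\zeta\cup\{j\}$ in the order of $\I$ corresponds
to an initial segment of $\zeta\cup\{*\}$. Hence the limit becomes an
embedding $H$ for $\I$, with $\ran H\sq X$ and $H(p)(j)=p(j)$. Its piece
indexed by $(\sigma,u)$ is included in the condition $K_u[\sigma]$ obtained
at the end of step $n$.

For each piece, record the finitely many decisions that witness its
disagreements. If $\ran H\in G$, then $\ba_j\res n$ is the only $u\in2^n$
such that, for some $\sigma$, the record of $(\sigma,u)$ is consistent with
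$S$. So $\ran H$ forces $\ba_j\in\M[\tau]$.
\end{proof}

\noindent{\bf Proof of item \ref{s2}.}
Put $\Phi=\I\sm\xi$. Suppose first that a countable $E\sq\Phi$ is included
in no $\up t$ with $t\sq\Phi$ finite. The trace of $\M[T_\xi]$ is included
in $\xi$. We show that the canonical name for $T_\xi$ is reducible to $\xi$
on no condition $\ran H$. For $e=0,1$ put
\[
Y_e=H''\{p:\ p(i)(0)=e\text{ for all }i\in E\}.
\]
These are conditions with the same projection to $\xi$, and $Y_0$ forces
$Y_0\in T_\xi$. Every segment $\eta=\I\sm\up t$ as above meets $E$, so
$Y_1\cap Y_0^\eta=\emptyset$. Thus $Y_1$ forces $Y_0\notin T_\xi$. By
Lemma~\ref{basic}(\ref{b1}), $T_\xi\notin\M[\x\res\xi]$.

Conversely, assume that every countable subset of $\Phi$ is included in
such a set $\up t$. We may assume that $\Phi\ne\emptyset$. We decompose
$\Phi$ by a standard argument going back to \cite{et}. Call two elements of
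$\Phi$ compatible if they have a common lower bound in $\Phi$. By the
assumption, there is no infinite pairwise incompatible set. So below every
element of $\Phi$ there is $k\in\Phi$ such that $\Phi\cap\dn k$ is downward
directed; otherwise repeated splitting would produce such a set. Take a
maximal pairwise incompatible family $k_1,\dots,k_m$ of these elements, and
put $\Phi_l=\up(\Phi\cap\dn k_l)$. Then $\Phi=\Phi_1\cup\dots\cup\Phi_m$.

Given a countable subset of $\Phi_l$, choose a weakly decreasing sequence
in $\Phi\cap\dn k_l$ which goes below each of its elements. This sequence
is included in some $\up t$ with $t\sq\Phi$ finite. One element of $t$ is
below infinitely many terms, hence below all of them, and it belongs to
$\Phi_l$. So Lemma~\ref{virtual} applies to $\Phi_l$.

If $\I_S\sq\xi$, we conclude that $S\in\M[\x\res(\I\sm\Phi_l)]$ for each
$l$. Then $S\in\M[\x\res\xi]$ by Lemma~\ref{basic}.\qed

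\medskip\noindent{\bf Proof of item \ref{s3}.}
Theorem~\ref{main}(\ref{m3}) shows that (b) implies (a).

Assume (c). Being a well partial order is absolute, since it says that a
certain tree is wellfounded. So for every $\W$ we have $\I\sm\I_\W=\up t$
with $t$ finite, and in particular $\I_\W\in\M$. Items \ref{s1} and
\ref{s2} give $\W=\M[\x\res\I_\W]$, which is generated by a real. This
proves (b).

Assume (a). Item \ref{s1} for $\xi=\I$ shows that $\I$ is countable.
Suppose that $E$ is an infinite antichain or an infinite decreasing
sequence, and put $\xi=\I\sm\up E$. No finite $t\sq\up E$ satisfies
$E\sq\up t$. Hence $\M[\x\res\xi]$ and $\M[\x\res\xi,T_\xi]$ are distinct
models with trace $\xi$, a contradiction.\qed

\subsection{Automorphisms of the degrees}\label{pf3}

This section proves Theorem~\ref{aut}. We use Bonnet's theorem \cite{bo}
(see also \cite{fm}): a countable partial order has only countably many
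initial segments iff it includes no infinite antichain and no chain of type
$\mathbb Q$.

A family $\langle k_u:u\in2^{<\omega}\rangle\in\M$ of elements of $\I$ is a
\emph{coding family} if $k_u\not\le k_v$ whenever $u\we0$ and $v\we1$ are
comparable strings. For $z\in\cD$ we then put
\[
\theta_z=\dn\{k_{z\res n}:z(n)=1\}.
\]
Thus $k_{z\res n}\in\theta_z$ iff $z(n)=1$, so that $z$ can be recovered
from $\theta_z$.

\begin{lemma}\label{thin}
For $J\sq\I$ in $\M$ the following are equivalent: $J$ is not thin; $J$
includes a coding family; $J$ has an initial segment in $\N\sm\M$.
\end{lemma}

\begin{proof}
Distinct elements of an antichain form a coding family. In a chain of type
$\mathbb Q$, choose the $k_u$ so that $k_v<k_u$ for $v\supseteq u\we0$ and
$k_v>k_u$ for $v\supseteq u\we1$. Conversely, a coding family is a
countable order with uncountably many initial segments, so it is not thin
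by Bonnet's theorem.

A coding family in $J$ gives the new initial segment $J\cap\theta_z$ for
any real $z\in\N\sm\M$. Conversely, let some condition force that
$\dot\theta$ is an initial segment of $J$ not in $\M$. No stronger
condition decides $\dot\theta$ completely. So below it we can choose
conditions $Y_u$, decreasing along branches, and elements $k_u\in J$ such
that $Y_{u\we0}$ forces $k_u\notin\dot\theta$ and $Y_{u\we1}$ forces
$k_u\in\dot\theta$. These $k_u$ form a coding family.
\end{proof}

\begin{lemma}\label{perm}
Let $\langle k_u\rangle$ be a coding family with $k_u\not\le j$ for all
$u$, and put $\xi_z=\dn j\cup\theta_z$. For every permutation $\pi\in\N$ of
$\I$, there is a real $z\in\M[\x\res\dn j]$ such that
$\ba_j\in\M[\pi''\xi_z]$.
\end{lemma}

\begin{proof}
Say that a string $v$ \emph{settles} $k\in\I$ if the statement $k\in\xi_z$
has the same truth value for all $z\supset v$. Every string $v$ has an
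extension that settles $k$. Indeed, if $k\in\xi_z$ for some $z\supset v$,
then a finite part of $z$ witnesses this. For the same reason settling is
absolute. The string $u\we e$ settles $k_u$ with value $e$.

Let $X$ force that $\dot\pi$ is a permutation of $\I$. We perform a fusion
below $X$, with $j$ in its support. To each $\sigma\in2^{F_n}$ we attach a
string $v_\sigma$ and a finite partial function $d_\sigma:\I\to2$. The
string will depend only on the bits of $\sigma$ with coordinates $\le j$.
At the start of step $n$, the function $d_\sigma$ is empty and $v_\sigma$
is $v_{\sigma\res F_{n-1}}\we0$, or is empty if $n=0$.

Treat in turn all pairs $\sigma,\sigma'\in2^{F_n}$ with
$j\notin\eta=\eta(\sigma,\sigma')$. Let $H$ be the current embedding and
$u$ the current value of $v_\sigma$. Choose $Y\sq H[\sigma]$ forcing
$\dot\pi(k_u)=\alpha$ for some $\alpha$. Then choose
$Y'\sq H[\sigma']\cap Y^\eta$ forcing $\dot\pi(k)=\alpha$ for some $k$.
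Apply Lemma~\ref{refine} to $Y\cap(Y')^\eta$ and $Y'$.

Next extend $v_{\sigma'}$ so that it settles $k$, with value $e$ say, and
extend $v_\sigma$ to $u\we(1-e)$. Make the same extensions for all members
of $2^{F_n}$ which agree with $\sigma'$, respectively $\sigma$, at the
coordinates $\le j$. These two classes are disjoint, because $j\notin\eta$.
Put $d_{\sigma'}(\alpha)=e$ and $d_\sigma(\alpha)=1-e$. Each value
$d_\rho(\alpha)$ is forced by the piece of $\rho$ to be the truth value of
$\alpha\in\dot\pi''\xi_z$ for all $z\supset v_\rho$. In particular, these
assignments never conflict.

By genericity, we may assume that $\pi=\dot\pi[G]$ and $\x=H(p)$, where $H$
is the limit of such a fusion. The real $z=\bigcup_nv_{p\res F_n}$ is
computed from $p\res\dn j$, and hence from $\x\res\dn j$. The
characteristic function of $\pi''\xi_z$ extends every $d_{p\res F_n}$.
Apply Lemma~\ref{decode}.
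\end{proof}

\noindent{\bf Proof of item \ref{a1} of Theorem~\ref{aut}.}
We argue in $\N$. The principal segments $\dn i$ are exactly the members of
$\cS$ which are not least upper bounds of countably many smaller members.
Indeed, a nonprincipal member is the union of countably many principal
ones. On the other hand, by Corollary~\ref{cover}, countably many members
strictly below $\dn i$ are included in $\dn\zeta$ for some countable
$\zeta\in\M$ consisting of elements $<i$. This is an upper bound in $\cS$
which omits $i$.

So an automorphism of $\cS$ permutes the principal segments and induces an
automorphism $\pi$ of $\I$. Since $i\in\xi$ iff $\dn i\sq\xi$, it has the
form $\xi\mapsto\pi''\xi$.

For $i\not\le j$, the segments which contain $j$ and omit $i$ are exactly
the unions of $\dn j$ with initial segments of $J(i,j)$. For $i\le j$ there
are none. Also, $\pi''\xi=\xi$ iff $\xi$ separates no $i$ from $\pi(i)$. By
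Lemma~\ref{thin}, the two conditions on $\pi$ in the theorem are therefore
equivalent.

Suppose that $\pi$ fixes all segments outside $\M$. Then it permutes the
segments in $\M$, all of which are saturated. So $\pi$ and $\pi^{-1}$
preserve saturation, and they clearly preserve the existence of a countable
cofinal subset. Thus $\pi$ induces an automorphism of $\cS$.

Suppose now that $\pi$ induces an automorphism of $\cS$ but violates the
condition. Replacing $\pi$ by $\pi^{-1}$ if necessary, we find $i$ and
$j=\pi(i)$ such that $J(i,j)$ is not thin. Take a coding family in
$J(i,j)$, and take $z$ as in Lemma~\ref{perm}. Since
$\xi_z\in\M[\x\res\dn j]$, its trace is included in $\dn j\sq\xi_z$. So
$\xi_z\in\cS$. But $i\notin\xi_z$, so $j\notin\pi''\xi_z$, while
$\ba_j\in\M[\pi''\xi_z]$. Thus $\pi''\xi_z$ is not saturated, a
contradiction.\qed

\medskip\noindent{\bf Proof of item \ref{a2} of Theorem~\ref{aut}.}
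The family $\cS$ is closed under finite unions and contains all principal
segments. So it is a lattice iff it is closed under intersections of two
members. Let $J_i$ be the set of elements incomparable with $i$.

Assume the two conditions of the theorem, and let $\xi,\eta\in\cS$. The
first condition gives $\xi\cap\eta$ a countable cofinal subset. To prove
saturation, let $i\notin\xi\cap\eta$, say $i\notin\eta$. Then
$\eta\in\N_i$. If $i\notin\xi$, then $\xi\in\N_i$ as well. If $i\in\xi$,
then
\[
\xi\cap\eta=(\eta\cap\dn i)\cup(\xi\cap\eta\cap J_i),
\]
and the last set belongs to $\M$ by Lemma~\ref{thin}. In both cases
$\xi\cap\eta\in\N_i$, as required.

Conversely, let $\cS$ be a lattice. Then $\dn i\cap\dn j\in\cS$, which
gives the first condition. Suppose that some $J_i$ includes a coding family
$\langle k_u\rangle$, and put $z=\ba_i$. The segments
$\xi=\dn i\cup\theta_z$ and $\eta=\dn\{k_u:u\in2^{<\omega}\}$ belong to
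$\cS$. Their intersection omits $i$, and it contains $k_{z\res n}$ iff
$z(n)=1$. So it constructs $\ba_i$ and is not saturated, a
contradiction.\qed

\end{document}
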